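\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\red}{\operatorname{r}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}
\title[Nilpotent groups and subhomogeneous algebras]{Nilpotent groups and approximately\\ subhomogeneous $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a separable liminary $C^*$-algebra need not be approximately subhomogeneous, even locally, and that the $C^*$-algebras of nilpotent groups seldom are. The $C^*$-algebra of a finitely generated group of polynomial growth is locally subhomogeneous if and only if the group is virtually abelian. The $C^*$-algebra of a connected nilpotent Lie group is locally subhomogeneous if and only if the commutator subgroup is relatively compact, and this happens exactly when the algebra is Morita equivalent to a twisted $C^*$-algebra of an \'etale equivalence relation. In particular, the $C^*$-algebras of the integer and real Heisenberg groups are not inductive limits of subhomogeneous algebras.
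\end{abstract}

\subjclass[2020]{46L05, 22D25}
\keywords{Approximately subhomogeneous algebra; liminary algebra; nilpotent group; Heisenberg group; \'etale equivalence relation}
\maketitle

\section{Introduction}

A $C^*$-algebra is \emph{subhomogeneous} if there is a finite bound on the dimensions of its irreducible representations. Inductive limits of such algebras are called \emph{approximately subhomogeneous}, and they are the standard models for stably finite nuclear $C^*$-algebras (see \cite{NW,ENST}). More generally, an algebra is \emph{locally subhomogeneous} if each of its finite subsets lies arbitrarily close to some subhomogeneous subalgebra. A separable locally subhomogeneous algebra is nuclear, all its representations are quasidiagonal, and it satisfies the universal coefficient theorem \cite{Dad}. The usual way to show that a nuclear algebra is not locally subhomogeneous is to find a representation which is not quasidiagonal.

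Two large families of algebras pass all of these tests. The first consists of the separable liminary algebras. Their representations are quasidiagonal \cite{Had}, they are strong NF algebras \cite{BK}, and they embed in AF algebras \cite{Sp}. The second consists of the $C^*$-algebras of finitely generated nilpotent groups. Eckhardt proved that their representations are quasidiagonal \cite{E}, Eckhardt and McKenney that they have finite nuclear dimension \cite{EM}, and Eckhardt, Gillaspy and McKenney that they have finite decomposition rank, even for virtually nilpotent groups \cite{EGM}. Their infinite-dimensional primitive quotients are classifiable \cite{EG}, and hence approximately subhomogeneous; for the integer Heisenberg group this goes back to Elliott and Evans \cite{EE}.

These results leave two questions. Is every separable liminary algebra approximately subhomogeneous? And which nilpotent groups have approximately subhomogeneous $C^*$-algebras? As far as we know, neither has been answered in the literature, even for the Heisenberg groups. Here we give a negative answer to the first question, and a complete answer to the second for countable groups and for connected Lie groups.

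After collecting some background in \S\ref{sec-back}, we find in \S\ref{sec-obs} two obstructions to local subhomogeneity. Both apply to a sequence of representations which approaches a subhomogeneous quotient. The invariants we use are well known. One is the winding number of Exel and Loring \cite{EL,Ex}, which detects Voiculescu's almost commuting unitaries \cite{V2}. The other is the index attached to the singular extension in the $C^*$-algebra of the real Heisenberg group \cite{V1,ENN}. What we add is that a single subhomogeneous subalgebra, approximating to a fixed accuracy, forces these invariants to vanish eventually.

In Theorem~\ref{thm-discrete}, we prove that the $C^*$-algebra of a countable nilpotent group, or of a finitely generated virtually nilpotent group, is locally subhomogeneous if and only if every finitely generated subgroup is virtually abelian.

In \S\ref{sec-rel} we turn to \'etale equivalence relations. An Huef, Kumjian and Sims showed that every separable Fell algebra is Morita equivalent to a twisted $C^*$-algebra of such a relation \cite{aHKS}, and one might hope for similar models of general liminary algebras. We show that a liminary algebra with such a model is locally subhomogeneous. In Theorem~\ref{thm-Lie} we then prove that, for a connected nilpotent Lie group $G$, the algebra $C^*(G)$ is locally subhomogeneous if and only if it has such a model, and if and only if $[G,G]$ is relatively compact.

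We finish in \S\ref{sec-ex} with two examples. The first is a unital algebra of finite decomposition rank which has only finite-dimensional irreducible representations, but is not locally subhomogeneous. The second shows that local subhomogeneity does not pass from the fibres to a continuous field over the circle.

\section{Notation and background}\label{sec-back}

Ideals are closed and two-sided, and subalgebras are $C^*$-subalgebras. We write $\calK$ for the compact operators on a separable infinite-dimensional Hilbert space, and $\widetilde A$ for the algebra obtained by adjoining a new identity to $A$. We use the same symbol for a representation of $A$ and for its unital extension to $M_k(\widetilde A)$. An algebra is \emph{liminary} if every irreducible representation takes values in the compact operators.

We say that $B$ is \emph{$d$-subhomogeneous} if its irreducible representations have dimension at most $d$. It suffices that $B$ has a separating family of representations of dimension at most $d$ \cite[\S3.6]{D}, so the property passes to subalgebras as well as quotients. An algebra $A$ is \emph{approximately subhomogeneous} if it has an increasing sequence of subhomogeneous subalgebras with dense union. It is \emph{locally subhomogeneous} if, for every finite $F\subset A$ and $\epsilon>0$, there is a subhomogeneous subalgebra $B$ such that $\operatorname{dist}(a,B)<\epsilon$ for all $a\in F$. The first property implies the second, and the second passes to quotients and to $A\otimes\calK$.

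The following lemma is an instance of a general fact about approximation and hereditary subalgebras (see \cite{Th}); we include a proof for the case we need.

\begin{lemma}\label{lem-Morita}
If $A$ is locally subhomogeneous and $p$ is a projection in the multiplier algebra of $A$, then $pAp$ is locally subhomogeneous. Thus local subhomogeneity is preserved by Morita equivalence of separable $C^*$-algebras.
\end{lemma}

\begin{proof}
Let $F$ be a finite subset of $pAp$. After a small perturbation, we may suppose that there is a positive contraction $e\in pAp$ with $ea=a=ae$ for $a\in F$. For $\delta\in(0,\frac12)$, choose a subhomogeneous subalgebra $B$ of $A$, a positive contraction $b\in B$ with $\|b-e\|<\delta$, and for each $a\in F$ an element $a'\in B$ with $\|a'-a\|<\delta$.

Set $g:=(2b-1)_+$ and $x:=pg$. We can write $g=bc$, where $c\in C^*(b)$ and $0\leq c\leq 2g$. Since $\|(1-p)b\|<\delta$, we have $g(1-p)g\leq 4\delta^2g^2$, and hence
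\[
(1-4\delta^2)g^2\leq x^*x\leq g^2.
\]
So $x^*x$ and $g$ generate the same hereditary subalgebra. If $x=w|x|$ is the polar decomposition in $A^{**}$, then $y\mapsto wyw^*$ is an isomorphism of $\overline{gAg}$ onto $\overline{xAx^*}\subset pAp$. It carries $\overline{gBg}$ onto a subhomogeneous subalgebra of $pAp$.

As $\delta\to0$, each of $g$, $x$ and $|x|$ converges to $g_0:=(2e-1)_+$. So does $wg$, because $\|wg-x\|\leq\|g-|x|\,\|$. Thus $wga'gw^*\to g_0ag_0=a$, which proves the first assertion. The second follows because Morita equivalent separable algebras are stably isomorphic \cite{BGR}.
\end{proof}

We write $[u,v]:=uvu^{-1}v^{-1}$, and $\log$ for the principal branch of the logarithm. Suppose that $\tau$ is a tracial state on a unital $C^*$-algebra, and that $u_t$ and $v_t$ are smooth paths of unitaries such that $w_t:=[u_t,v_t]$ satisfies $\|w_t-1\|<2$. The trace property gives
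\begin{equation}\label{eq-constant}
\frac{d}{dt}\tau(\log w_t)=\tau\Big(w_t^{-1}\frac{dw_t}{dt}\Big)=0,
\end{equation}
so $\tau(\log w_t)$ is constant. If $u,v\in M_m(\C)$ are unitaries with $\|[u,v]-1\|<2$, then
\begin{equation}\label{eq-integer}
\Tr\log[u,v]\in2\pi i\Z\quad\text{and}\quad \big|\Tr\log[u,v]\big|\leq\frac{\pi m}{2}\big\|[u,v]-1\big\|;
\end{equation}
the first assertion holds because $\det[u,v]=1$, and the second because $|\theta|\leq\frac\pi2|e^{i\theta}-1|$ for $|\theta|\leq\pi$.

If $P$ and $Q$ are projections on a Hilbert space $\mathcal H$ and $P-Q$ is compact, we write $\ind(P,Q)$ for the index of the Fredholm operator $QP:P\mathcal H\to Q\mathcal H$. This is the class $[P]-[Q]$ in $K_0(\calK(\mathcal H))=\Z$. It is constant along norm-continuous paths of such pairs, it is additive over direct sums, and it equals $\rank P-\rank Q$ when $\mathcal H$ is finite-dimensional. If $h$ is self-adjoint and $\frac12$ is not in its spectrum, we write $E(h)$ for the spectral projection of $h$ associated to $(\frac12,\infty)$.

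\section{Representations which approach a subhomogeneous quotient}\label{sec-obs}

Let $J$ be an ideal in a $C^*$-algebra $A$. We say that a sequence $\{\pi_n\}$ of representations of $A$ \emph{tends to zero on $J$} if $\|\pi_n(a)\|\to0$ for every $a\in J$.

When we approximate part of $A$ by a subhomogeneous subalgebra $B$, we have no control over the dimensions of the irreducible representations of $B$. The next lemma lets us recover that control in the limit.

\begin{lemma}\label{lem-limit}
Suppose that $A/J$ is $d$-subhomogeneous, that $\{\pi_n\}$ tends to zero on $J$, and that $B$ is a subhomogeneous subalgebra of $A$. For each $n$, let $\sigma_n:B\to M_{m_n}(\C)$ be an irreducible representation which factors through $\pi_n(B)$. Then there is a subnet along which $m_n$ has a constant value $m$ and $\sigma_n$ converges pointwise to a homomorphism $\sigma:B\to M_m(\C)$. The limit $\sigma$ vanishes on $B\cap J$, and is the direct sum of a zero representation and irreducible representations of dimension at most $d$.
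\end{lemma}

\begin{proof}
The $m_n$ are bounded because $B$ is subhomogeneous, so Tychonoff's theorem gives the subnet. For $b\in B\cap J$ we have $\|\sigma_n(b)\|\leq\|\pi_n(b)\|\to0$. Thus $\sigma$ factors through $B/(B\cap J)$, which is $d$-subhomogeneous because it embeds in $A/J$.
\end{proof}

\begin{prop}\label{prop-winding}
Suppose that $A$ is unital and locally subhomogeneous, and that $J$ is an ideal such that $A/J$ is subhomogeneous. Let $\{\pi_n\}$ be a sequence of unital representations which tends to zero on $J$, and let $\tau_n$ be a tracial state on $\pi_n(A)$. If $u,v\in A$ are unitaries and $[u,v]-1\in J$, then
\[
\tau_n\big(\log\pi_n([u,v])\big)=0\quad\text{for all sufficiently large $n$.}
\]
\end{prop}

\begin{proof}
Choose $d\geq1$ such that $A/J$ is $d$-subhomogeneous, and set $\epsilon:=1/(4d)$. By adjoining the identity to an approximating subalgebra and taking polar decompositions, we find a subhomogeneous subalgebra $B$ containing $1_A$, and unitaries $u',v'\in B$ with $\|u-u'\|<\epsilon$ and $\|v-v'\|<\epsilon$. The paths
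\[
u_t:=u\exp(t\log(u^*u'))\quad\text{and}\quad v_t:=v\exp(t\log(v^*v'))\qquad(t\in[0,1])
\]
stay within $\epsilon$ of $u$ and $v$. So $[u_t,v_t]$ stays within $4\epsilon\leq1$ of $[u,v]$. Write $w:=[u',v']$. Since $\|\pi_n([u,v])-1\|\to0$, we have $\limsup_n\|\pi_n(w)-1\|\leq4\epsilon$, and \eqref{eq-constant} gives
\[
\tau_n\big(\log\pi_n([u,v])\big)=\tau_n(\log\pi_n(w))\quad\text{for large $n$.}
\]

Suppose that the conclusion fails. After passing to a subsequence, we may assume that $\tau_n(\log\pi_n(w))$ is defined and nonzero for every $n$. The extreme tracial states of the subhomogeneous algebra $\pi_n(B)$ are the normalised traces of its irreducible representations. So the Krein--Milman theorem gives an irreducible representation $\sigma_n$ of $B$ which factors through $\pi_n(B)$ and has $\Tr\log\sigma_n(w)\neq0$. Then \eqref{eq-integer} implies that $|\Tr\log\sigma_n(w)|\geq2\pi$.

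Let $\sigma$ be a limit of $\{\sigma_n\}$ as in Lemma~\ref{lem-limit}. Then $\sigma$ is unital and $\|\sigma(w)-1\|\leq4\epsilon$, and by continuity $|\Tr\log\sigma(w)|\geq2\pi$. On the other hand, each irreducible summand $\rho$ of $\sigma$ has dimension at most $d$. By \eqref{eq-integer}, $\Tr\log\rho(w)$ is an element of $2\pi i\Z$ of modulus at most $2\pi d\epsilon=\pi/2$, and hence is $0$. Summing over $\rho$ gives $\Tr\log\sigma(w)=0$, which is a contradiction.
\end{proof}

For Lie groups we need a version of this obstruction which does not involve unitaries in $A$.

\begin{prop}\label{prop-index}
Suppose that $A$ is locally subhomogeneous, and that $J$ is an ideal such that $A/J$ is commutative. Let $\{\pi_n\}$ be a sequence of representations of $A$ by compact operators which tends to zero on $J$. Let $p\in M_k(\C)$ be a projection, and let $h\in p+M_k(A)$ be a self-adjoint element with $h^2-h\in M_k(J)$. Suppose that $\rank\chi(h)=\rank p$ for every character $\chi$ of $A$ which vanishes on $J$. Then
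\[
\ind\big(E(\pi_n(h)),\pi_n(p)\big)=0\quad\text{for all sufficiently large $n$.}
\]
\end{prop}

\begin{proof}
Choose a subhomogeneous subalgebra $B$ and a self-adjoint $h'\in p+M_k(B)$ with $\|h-h'\|<\frac18$. Since $\|\pi_n(h^2-h)\|\to0$, the spectrum of $\pi_n(h)$ lies within $\frac18$ of $\{0,1\}$ for large $n$. For these $n$, each operator on the segment from $\pi_n(h)$ to $\pi_n(h')$ is a compact perturbation of $\pi_n(p)$ whose spectrum lies within $\frac14$ of $\{0,1\}$. Thus
\[
\ind\big(E(\pi_n(h)),\pi_n(p)\big)=\ind\big(E(\pi_n(h')),\pi_n(p)\big).
\]

Suppose that the conclusion fails. After passing to a subsequence, we may assume that the preceding statements hold and this index is nonzero for every $n$. Since $\pi_n(B)$ consists of compact operators, $\pi_n|_B$ is a direct sum of irreducible representations and a zero representation. The zero representation contributes nothing to the index. So there is an irreducible summand $\sigma_n$ with
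\[
\rank E(\sigma_n(h'))\neq(\dim\sigma_n)(\rank p).
\]
Let $\sigma:B\to M_m(\C)$ be a limit of $\{\sigma_n\}$ as in Lemma~\ref{lem-limit}. The spectra of the $\sigma_n(h')$ stay away from $\frac12$, so $E(\sigma_n(h'))\to E(\sigma(h'))$ along the subnet, and $\rank E(\sigma(h'))\neq m\rank p$.

By Lemma~\ref{lem-limit} with $d=1$, $\sigma$ is a direct sum of $m$ one-dimensional representations $\rho$ which vanish on $B\cap J$. If $\rho=0$, then $\rho(h')=p$. Otherwise $\rho$ defines a character of the subalgebra $B/(B\cap J)$ of $A/J$, and hence extends to a character $\chi$ of $A$ which vanishes on $J$. Then $\rho(h')$ is within $\frac18$ of the projection $\chi(h)$. In both cases $\rank E(\rho(h'))=\rank p$. Thus $\rank E(\sigma(h'))=m\rank p$, which is a contradiction.
\end{proof}

\section{The discrete nilpotent groups whose $C^*$-algebras are locally subhomogeneous}\label{sec-discrete}

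Recall that a group is \emph{virtually} abelian or nilpotent if it has a subgroup of finite index with that property. The subgroup can then be taken to be normal.

\begin{thm}\label{thm-discrete}
Suppose that $G$ is a countable nilpotent group, or a finitely generated virtually nilpotent group. Then the following statements are equivalent:
\begin{enumerate}
\item\label{da} every finitely generated subgroup of $G$ is virtually abelian;
\item\label{db} $C^*(G)$ is approximately subhomogeneous;
\item\label{dc} $C^*(G)$ is locally subhomogeneous.
\end{enumerate}
\end{thm}

For the proof we need two standard facts about groups. We write $\gamma_1(H)=H$ and $\gamma_{i+1}(H)=[H,\gamma_i(H)]$ for the lower central series.

\begin{lemma}\label{lem-groups}
\begin{enumerate}
\item\label{ga} A finitely generated group with finite commutator subgroup is virtually abelian.
\item\label{gb} If a nilpotent group $H$ has a finitely generated subgroup which is not virtually abelian, then $H/\gamma_3(H)$ contains a commutator of infinite order.
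\end{enumerate}
\end{lemma}

\begin{proof}
In \eqref{ga}, each generator has finitely many conjugates, and hence has a centraliser of finite index. The centre is the intersection of these centralisers.

For \eqref{gb}, suppose that all commutators in $H/\gamma_3(H)$ have finite order. Then the abelian group $\gamma_2(H)/\gamma_3(H)$ is a torsion group. Since $\gamma_{i+1}(H)/\gamma_{i+2}(H)$ is a quotient of $(H/\gamma_2(H))\otimes(\gamma_i(H)/\gamma_{i+1}(H))$, all the later factors are torsion groups, and so is $\gamma_2(H)$. Subgroups of finitely generated nilpotent groups are finitely generated, and finitely generated nilpotent torsion groups are finite. So every finitely generated subgroup of $H$ has finite commutator subgroup, and is virtually abelian by \eqref{ga}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-discrete}]
The $C^*$-algebra of a virtually abelian group is subhomogeneous, and $G$ is an increasing union of finitely generated subgroups, so \eqref{da} implies \eqref{db}. Trivially \eqref{db} implies \eqref{dc}. We suppose that \eqref{da} fails, and show that \eqref{dc} fails.

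Let $H$ be a nilpotent normal subgroup of finite index, with $H=G$ if $G$ is nilpotent. Then \eqref{da} also fails for $H$. Local subhomogeneity passes to quotients, so we may divide $G$ first by $\gamma_3(H)$, and then by the torsion subgroup of $\gamma_2(H)/\gamma_3(H)$. By Lemma~\ref{lem-groups}, we may thus assume that $Z:=[H,H]$ is central in $H$, torsion-free and nontrivial. Let $G_0$ be the centraliser of $Z$ in $G$. It is normal and contains $H$, so $m:=[G:G_0]$ is finite. The group $G/G_0$ acts faithfully on the dual group $\widehat Z$ by $(s\cdot\chi)(y)=\chi(s^{-1}ys)$.

We claim that there is a character $\chi_0\in\widehat Z$ of finite order whose stabiliser in $G/G_0$ is trivial. If $G=H$, we take $\chi_0=1$. Otherwise $G$ is finitely generated and $\widehat Z$ is a torus. The fixed points of each nontrivial element of $G/G_0$ then form a proper closed subgroup, which is nowhere dense. The points of finite order are dense, so the claim follows.

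The subgroup $Z_0:=\bigcap_{s\in G}\ker(s\cdot\chi_0)$ is normal in $G$ and has finite index in $Z$. The group $G/Z_0$ is virtually abelian: if $G=H$ then it is abelian, and otherwise Lemma~\ref{lem-groups}\eqref{ga} applies to $H/Z_0$. Choose $a,b\in H$ with $z:=[a,b]\neq1$. Since $[a^j,b]=z^j$, we may replace $a$ by a power and assume that $z\in Z_0$. Since $z$ has infinite order and $\R$ is divisible, there is a homomorphism $\phi:Z\to\R$ with $\phi(z)=1$. We set
\[
\chi_n(y):=\chi_0(y)e^{i\phi(y)/n}\quad\text{and}\quad\pi_n:=\Ind_Z^G\chi_n.
\]
Then $\chi_n\to\chi_0$ and $\chi_n(z)=e^{i/n}$, and $\pi_n|_Z$ is a direct sum of copies of the characters $s\cdot\chi_n$. The function
\[
g\mapsto\begin{cases}\frac1m\sum_{s\in G/G_0}(s\cdot\chi_n)(g)&\text{if $g\in Z$}\\ 0&\text{otherwise}\end{cases}
\]
is an average of vector states of $\pi_n$ and is invariant under conjugation. So it defines a tracial state $\tau_n$ on $\pi_n(C^*(G))$.

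The $m$ conjugates of $\chi_n$ could make contributions to the winding number which cancel, so we cut down to one of them. Choose $f\in C(\widehat Z)=C^*(Z)$ which is $1$ near $\chi_0$ and $0$ near the other $m-1$ points in the orbit of $\chi_0$. There exists $n_0$ such that, for $n\geq n_0$, we have $f(\chi_n)=1$ and $f(s\cdot\chi_n)=0$ for $s\notin G_0$. For these $n$, $\pi_n(f)$ is a projection which commutes with $\pi_n(H)$, and
\[
\tau_n(\pi_n(f))=\frac1m\quad\text{and}\quad\pi_n(zf)=e^{i/n}\pi_n(f).
\]

Let $A$ be the image of $C^*(G)$ under $\bigoplus_{n\geq n_0}\pi_n$. We view each $\pi_n$ as a representation of $A$, keep the same names for the images in $A$ of elements of $C^*(G)$, and take
\[
J:=\{x\in A:\|\pi_n(x)\|\to0\}.
\]
For $y\in Z_0$ we have $\|\pi_n(y)-1\|=\max_s|(s\cdot\chi_n)(y)-1|\to0$. So $A/J$ is a quotient of $C^*(G/Z_0)$, and is subhomogeneous. The elements $u:=af+1-f$ and $v:=bf+1-f$ of $A$ are unitaries with $[u,v]=zf+1-f$. Thus $[u,v]-1\in J$, and
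\[
\tau_n\big(\log\pi_n([u,v])\big)=\tau_n\Big(\frac in\pi_n(f)\Big)=\frac{i}{mn}\neq0\quad\text{for all $n\geq n_0$.}
\]
Now Proposition~\ref{prop-winding} implies that $A$ is not locally subhomogeneous, and hence neither is $C^*(G)$.
\end{proof}

Finitely generated groups of polynomial growth are virtually nilpotent \cite{Gr}, so we have:

\begin{cor}\label{cor-poly}
Let $G$ be a finitely generated group of polynomial growth. Then $C^*(G)$ is locally subhomogeneous if and only if $G$ is virtually abelian, and in that case $C^*(G)$ is subhomogeneous.
\end{cor}

\section{The liminary algebras of equivalence relations}\label{sec-rel}

By an \emph{\'etale equivalence relation} we mean a second-countable, locally compact, Hausdorff, principal and \'etale groupoid $R$. We write $r$ and $s$ for its range and source maps. For $C\subset R$ and a unit $x$, we write $Cx:=C\cap s^{-1}(x)$.

A twist $\Sigma$ over $R$ determines a line bundle over $R$, and the compactly supported continuous sections of this bundle form a convolution algebra \cite{K}. For each unit $x$, this algebra has a representation $\Ind_x$ by convolution on the square-summable sections over $Rx$, and $C^*_{\red}(R;\Sigma)$ is its completion in the norm $\sup_x\|\Ind_x(\cdot)\|$. Each $\Ind_x$ is irreducible because $R$ is principal, and a function $f\in C_c(R^{(0)})$ acts in $\Ind_x$ as multiplication by $f\circ r$.

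\begin{prop}\label{prop-rel}
Let $\Sigma$ be a twist over an \'etale equivalence relation $R$. If $C^*_{\red}(R;\Sigma)$ is liminary, then it is approximately subhomogeneous.
\end{prop}

\begin{proof}
Let $K$ be a compact subset of $R$ such that $K=K^{-1}$ and $L:=r(K)$ is contained in $K$. Let $B_K$ be the subalgebra generated by the sections supported in $K$. There is an increasing sequence of such sets $K$ whose interiors cover $R$, so it suffices to prove that $B_K$ is subhomogeneous.

The products $K^j$ form an increasing sequence of compact sets, and their union $S$ is a subgroupoid with unit space $L$. Choose $f\in C_c(R^{(0)})$ with $f=1$ on $L$. For $x\in L$, the operator $\Ind_x(f)$ is compact, and it is the identity on the sections over $Sx$. So $Sx$ is finite.

We claim that the cardinalities $|Sx|$ are bounded. Fix $x\in L$ and set $m:=|Sx|$. Cover $K^{m+1}x$ by $m$ open subsets of $R$ on each of which $s$ is injective, and let $U$ be their union. The set $s(K^{m+1}\setminus U)$ is compact and does not contain $x$. For $y\in L$ outside this set, we have $|K^{m+1}y|\leq m$. Two consecutive terms in the chain of nonempty sets
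\[
Ky\subset K^2y\subset\dots\subset K^{m+1}y
\]
must then coincide. Since $K^{j+1}y=K(K^jy)$, the chain is constant from that point on, and $|Sy|\leq m$. So $|Sy|$ is bounded near each point of the compact set $L$, and there exists $N$ such that $|Sy|\leq N$ for all $y\in L$, as claimed.

Now let $x$ be any unit. The sets $S\gamma$ partition $\{\gamma\in Rx:r(\gamma)\in L\}$, and each has at most $N$ elements. The sections over each $S\gamma$ form an invariant subspace for $\Ind_x(B_K)$, and $\Ind_x(B_K)$ vanishes on the sections over the rest of $Rx$. Thus $B_K$ has a separating family of representations of dimension at most $N$, and is subhomogeneous.
\end{proof}

\section{Nilpotent Lie groups}\label{sec-Lie}

The $C^*$-algebra of a connected nilpotent Lie group is always liminary \cite{Kir}. Recall that $A$ is a \emph{Fell algebra} if every point of $\hat A$ has a neighbourhood on which some fixed element of $A$ is represented by rank-one projections.

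\begin{thm}\label{thm-Lie}
Suppose that $G$ is a connected nilpotent Lie group. Then the following statements are equivalent:
\begin{enumerate}
\item\label{La} $[G,G]$ is relatively compact;
\item\label{Lb} $C^*(G)$ has continuous trace;
\item\label{Lc} $C^*(G)$ is a Fell algebra;
\item\label{Ld} $C^*(G)$ is Morita equivalent to $C^*_{\red}(R;\Sigma)$ for some twist $\Sigma$ over an \'etale equivalence relation $R$;
\item\label{Le} $C^*(G)$ is approximately subhomogeneous;
\item\label{Lf} $C^*(G)$ is locally subhomogeneous.
\end{enumerate}
If $G$ is simply connected, then they hold if and only if $G$ is abelian.
\end{thm}

The main step is the case of the real Heisenberg group $H_m$ of dimension $2m+1$, where $m\geq1$. We use the following standard description of $A:=C^*(H_m)$ (see \cite{LT}, for example). For $t\in\R\setminus\{0\}$, let $\pi_t$ be the Schr\"odinger representation with parameter $t$. For each $a\in A$, the function $t\mapsto\pi_t(a)$ is norm-continuous, takes values in $\calK$, and vanishes as $|t|\to\infty$. If $J$ is the common kernel of the characters of $A$, then $a\mapsto(t\mapsto\pi_t(a))$ is an isomorphism of $J$ onto $C_0(\R\setminus\{0\},\calK)$, and $A/J\cong C_0(\R^{2m})$. Since $A$ is obtained from $\C$ by taking $2m+1$ successive crossed products by $\R$, Connes' Thom isomorphism \cite{Co} gives $K_0(A)=0$.

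\begin{lemma}\label{lem-Heis}
The algebra $A=C^*(H_m)$ is not locally subhomogeneous.
\end{lemma}

\begin{proof}
Suppose that it is. Write a generator of $K_0(A/J)\cong\Z$ as $[e]-[p]$, where $p\in M_k(\C)$ and $e\in p+M_k(C_0(\R^{2m}))$ are projections. Since the one-point compactification of $\R^{2m}$ is connected, $e$ has the same rank as $p$ at every point. Lift $e$ to a self-adjoint element $h\in p+M_k(A)$. Then $h^2-h\in M_k(J)$, so there exists $\delta>0$ such that $\|\pi_t(h^2-h)\|\leq\frac18$ for $0<|t|\leq\delta$. The function
\[
t\mapsto\ind\big(E(\pi_t(h)),\pi_t(p)\big)
\]
is constant on $(0,\delta]$ and on $[-\delta,0)$. Applying Proposition~\ref{prop-index} to $\{\pi_{1/n}\}$ and to $\{\pi_{-1/n}\}$ shows that both constants are $0$.

We use this to lift $[e]-[p]$ to $K_0(A)$. Consider the ideals
\begin{align*}
I_1&:=\{a\in J:\pi_t(a)=0\text{ for }0<|t|\leq\delta\},\\
I_2&:=\{a\in A:\pi_t(a)=0\text{ for }|t|\geq\delta\}.
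\end{align*}
Then $I_1\cap I_2=0$, so $A$ is the pullback of $A/I_1$ and $A/I_2$ over $A/(I_1+I_2)$. The algebra $A/I_2\cong C_0(\{t:|t|\geq\delta\},\calK)$ is contractible, and $(\pi_\delta,\pi_{-\delta})$ identifies $A/(I_1+I_2)$ with $\calK\oplus\calK$. So the Mayer--Vietoris sequence \cite[\S21.2]{Bl} shows that
\begin{equation}\label{eq-MV}
K_0(A)\longrightarrow K_0(A/I_1)\xrightarrow{\;(\pi_\delta,\pi_{-\delta})_*\;}\Z\oplus\Z
\end{equation}
is exact.

The image $h_1$ of $h$ modulo $I_1$ satisfies $\|h_1^2-h_1\|\leq\frac18$, so we have a class $y:=[E(h_1)]-[p]$ in $K_0(A/I_1)$. Its image in $\Z\oplus\Z$ is the pair of indices which we have just shown to vanish. Since $K_0(A)=0$, exactness of \eqref{eq-MV} gives $y=0$. But $I_1\subset J$, and the image of $y$ in $K_0(A/J)$ is the generator $[e]-[p]$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-Lie}]
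The group $G$ has a largest compact subgroup $T$. It is a central torus, and $G/T$ is simply connected. So \eqref{La} holds if and only if $G/T$ is abelian. When $G$ is simply connected $T$ is trivial, and the last assertion will follow from the others.

Suppose that \eqref{La} holds, so that $G/T\cong\R^n$. Decomposing over $\widehat T$ writes $C^*(G)$ as a countable $c_0$-direct sum of twisted group algebras of $\R^n$. Every cocycle on $\R^n$ is cohomologous to $e^{i\omega}$ for an alternating bilinear form $\omega$. By splitting off the radical of $\omega$ and applying the Stone--von Neumann theorem, we see that each summand is isomorphic to $C_0(\R^j)$ or $C_0(\R^j)\otimes\calK$ for some $j$. This gives \eqref{Lb} and \eqref{Le}.

Continuous-trace algebras are Fell algebras \cite[\S4.5]{D}, so \eqref{Lb} implies \eqref{Lc}. A separable Fell algebra is Morita equivalent to a separable algebra with a diagonal subalgebra \cite[Theorem~5.17]{aHKS}, and such an algebra has the form $C^*_{\red}(R;\Sigma)$ \cite[Theorem~3.1]{K}. So \eqref{Lc} implies \eqref{Ld}. If \eqref{Ld} holds, then $C^*_{\red}(R;\Sigma)$ is liminary because $C^*(G)$ is, and \eqref{Lf} follows from Proposition~\ref{prop-rel} and Lemma~\ref{lem-Morita}. Trivially \eqref{Le} implies \eqref{Lf}.

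Finally, suppose that \eqref{La} fails, so that the Lie algebra $\mathfrak g$ of $G/T$ is nilpotent and not abelian. Choose a linear functional $\phi$ on $\mathfrak g$ which vanishes on $[\mathfrak g,[\mathfrak g,\mathfrak g]]$ but not on $[\mathfrak g,\mathfrak g]$. The radical $\mathfrak r$ of the alternating form $(X,Y)\mapsto\phi([X,Y])$ is a proper subspace which contains $[\mathfrak g,\mathfrak g]$. So $\mathfrak n:=\mathfrak r\cap\ker\phi$ has codimension one in $\mathfrak r$ and contains $[\mathfrak g,\mathfrak r]$. Thus $\mathfrak n$ is an ideal, and $\mathfrak g/\mathfrak n$ is a Heisenberg algebra with centre $\mathfrak r/\mathfrak n$. Since $G/T$ is simply connected, some $H_m$ is a quotient of $G$, and $C^*(H_m)$ is a quotient of $C^*(G)$. Now Lemma~\ref{lem-Heis} implies that \eqref{Lf} fails.
\end{proof}

Theorem~\ref{thm-Lie} also settles the question for exponential groups. These are the simply connected solvable Lie groups for which no $\operatorname{ad}X$ has a nonzero purely imaginary eigenvalue, and they are of type~I.

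\begin{cor}
The $C^*$-algebra of an exponential Lie group $G$ is locally subhomogeneous if and only if $G$ is abelian.
\end{cor}

\begin{proof}
Suppose that $C^*(G)$ is locally subhomogeneous. Representations of subhomogeneous algebras are quasidiagonal \cite{Had}, and quasidiagonality is tested approximately on finite sets. So every representation of $C^*(G)$ is quasidiagonal. For a simply connected solvable group of type~I, this implies that all eigenvalues of all $\operatorname{ad}X$ are purely imaginary \cite{BB}. Since $G$ is exponential they are $0$, and $G$ is nilpotent by Engel's theorem. Now Theorem~\ref{thm-Lie} implies that $G$ is abelian. The converse is trivial.
\end{proof}

\section{Examples}\label{sec-ex}

We write $\Gamma$ for the integer Heisenberg group, which is the universal group with two generators whose commutator is central.

\subsection{A liminary algebra with only finite-dimensional irreducible representations}

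For $n\geq2$, let $u_n,v_n\in M_n(\C)$ be the clock and shift matrices used in \cite{V2}. They generate $M_n(\C)$ and satisfy $[u_n,v_n]=e^{2\pi i/n}$. Let $A$ be the subalgebra of $\prod_{n\geq2}M_n(\C)$ generated by $u:=(u_n)$ and $v:=(v_n)$.

\begin{prop}
The algebra $A$ is a quasidiagonal extension of a commutative algebra by $J:=\bigoplus_{n\geq2}M_n(\C)$. Its irreducible representations are finite-dimensional and it has finite decomposition rank, but it is not locally subhomogeneous.
\end{prop}

\begin{proof}
The numbers $e^{2\pi i/n}$ are distinct isolated points in the spectrum of the central unitary $[u,v]$. So $A$ contains the identity of each $M_n(\C)$, and hence contains $J$. Finite sums of these identities form an approximate identity for $J$ consisting of central projections of $A$. The quotient $A/J$ is commutative because $[u,v]-1\in J$. Thus every irreducible representation is a character or is equivalent to a coordinate representation $\pi_n$.

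The algebra $C^*(\Gamma)$ has finite decomposition rank \cite{EGM}, and hence so does its quotient $A$ \cite{KW}. Since $\Tr\log\pi_n([u,v])=2\pi i$ for all $n\geq3$, Proposition~\ref{prop-winding} implies that $A$ is not locally subhomogeneous.
\end{proof}

\subsection{A continuous field of approximately subhomogeneous algebras}

The algebra $C^*(\Gamma)$ is the section algebra of a continuous field over $\T$ whose fibres are the rotation algebras \cite{AP}. The rational fibres are homogeneous, and the irrational fibres are inductive limits of finite direct sums of matrix algebras over $C(\T)$ \cite{EE}. Nevertheless $C^*(\Gamma)$ is not locally subhomogeneous, by Corollary~\ref{cor-poly}. In fact the restriction of the field to any nondegenerate closed arc is not locally subhomogeneous. To see this, run the proof of Theorem~\ref{thm-discrete} with $\chi_0$ a root of unity in the interior of the arc. The group $\Gamma/Z_0$ is virtually abelian by Lemma~\ref{lem-groups}\eqref{ga}, and for large $n_0$ the algebra $A$ in that proof is a quotient of the restricted field.

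\end{document}
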